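# A short proof of the dimension theorem for Spohn conditional independence varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Portakal and Sendra-Arranz proved that the Spohn conditional independence variety of a generic binary $n$-player game has codimension $n$ in the graphical model. We prove this in half a page, using only the theorem on the dimension of fibres. The proof applies to every irreducible model that contains the product distributions. A separate short argument shows that the variety is irreducible whenever the graph has an edge.

## 1. Statement and previous work

Let $n\ge2$ and $\Omega=\{0,1\}^n$. A binary game is a tuple of payoff tables
$$X=(X^{(1)},\dots,X^{(n)})\in A:=(\mathbb C^\Omega)^n .$$
Put $N=\dim A$. *Generic* means "in a nonempty Zariski-open subset of $A$". Such a set contains all real games outside a proper real algebraic subset.

The *Spohn variety* $\mathcal V_X\subseteq\mathbb P(\mathbb C^\Omega)$ is defined by the vanishing of the $n$ determinants
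$$
F_i(X,p)=\det\begin{pmatrix}
\sum_{x:\,x_i=0}p_x&\ \sum_{x:\,x_i=0}p_xX^{(i)}_x\\[3pt]
\sum_{x:\,x_i=1}p_x&\ \sum_{x:\,x_i=1}p_xX^{(i)}_x
\end{pmatrix}.
$$
Let $\mathcal W$ be the union of the hyperplanes $p_x=0$ and $\sum_xp_x=0$. We identify its complement with
$$T=\Big\{p\in(\mathbb C^*)^\Omega:\ \sum_xp_x=1\Big\}.$$
For a closed subvariety $\mathcal M\subseteq\mathbb P(\mathbb C^\Omega)$, put
$$\mathcal V_{X,\mathcal M}=\overline{\mathcal V_X\cap\mathcal M\cap T}.$$

The model $\mathcal M_G$ of an undirected graph $G$ on $[n]$ is the closure of the set of points
$$p_x=\prod_{C\text{ a clique of }G}\sigma_C(x_C),\qquad \sigma_C:\{0,1\}^C\to\mathbb C^*. \tag{1}$$
It is irreducible because it is parametrized by a torus. It contains the Segre variety $(\mathbb P^1)^n$ because single vertices are cliques. The *Spohn conditional independence (CI) variety* is $\mathcal V_{X,\mathcal M_G}$.

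Equivalently, $\mathcal M_G$ is defined by the global Markov quadrics of $G$, with the components in $\mathcal W$ removed. This is the Hammersley–Clifford theorem, which is also the starting point of [3] and [4]. The appendix recalls its proof over $\mathbb C$.

**Theorem 1.** *Let $\mathcal M\subseteq\mathbb P(\mathbb C^\Omega)$ be an irreducible closed subvariety containing the Segre variety. For generic $X$, the variety $\mathcal V_{X,\mathcal M}$ is nonempty, and each of its components has codimension $n$ in $\mathcal M$.*

The case $\mathcal M=\mathcal M_G$ is the main theorem of Portakal and Sendra-Arranz [3, Theorem 9]. The assumption $n\ge2$ is necessary: for $n=1$ we have $F_1=p_0p_1(X^{(1)}_1-X^{(1)}_0)$, which generically has no zero on $T$.

**Theorem 2.** *If moreover $\mathcal M$ is strictly larger than the Segre variety, then $\mathcal V_{X,\mathcal M}$ is irreducible for generic $X$.*

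### Previous work

Portakal and Sturmfels [1, Conjecture 24] conjectured the codimension formula for Bayesian networks, together with irreducibility when there is at least one edge. Portakal and Sendra-Arranz proved both statements for one edge [2], and then the codimension formula for all undirected graphs [3]. Bouyer, Portakal and Sendra-Arranz [4] showed that, for arbitrary numbers of strategies, the generic variety is empty or has the expected codimension. They also proved irreducibility results for disjoint unions of cliques.

The two proofs of the dimension theorem known to us, in [3] and [4], follow the same plan:

1. Pull the equations back along the clique parametrization and remove extraneous factors.
2. Find generators of the resulting linear systems.
3. Compute their base loci.
4. Apply Bertini's theorem and transfer the conclusion back to the model.

In [3], the first three steps are Lemmas 6–8. They involve the connected components of $G$ and require a separate treatment of isolated vertices.

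### What is new

Our proof of Theorem 1 needs none of these four steps and never refers to the graph. It consists of one explicit isomorphism and one test game, and it includes a proof that the variety remains nonempty after $\mathcal W$ is removed.

Section 2 contains the whole proof. Section 3 derives the smoothness theorem of [3] and the dimension theorem of [4] from the same isomorphism. Section 4 proves Theorem 2, which to our knowledge is new for graphs other than disjoint unions of cliques.

The idea of fixing an equilibrium and solving for the payoffs is classical for Nash equilibria; see Harsanyi [5], and [6] for a vector bundle treatment. A different test game is used, together with semicontinuity, in [2, Proposition 4]. Ours is a variant of cyclic matching pennies [7].

## 2. Proof of Theorem 1

We use one textbook result [8, I.8, Theorems 2 and 3].

**Fibre dimension theorem.** *Let $f:Y\to Z$ be a morphism of irreducible complex varieties, and let $e=\dim Y-\dim\overline{f(Y)}$.*

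*(a) Every component of every nonempty fibre has dimension at least $e$.*

*(b) Over a dense open subset of $\overline{f(Y)}$, the fibres are nonempty of pure dimension $e$.*

For an irreducible locally closed subvariety $U\subseteq T$, let
$$I_U=\{(X,p)\in A\times U:\ F_1(X,p)=\dots=F_n(X,p)=0\}.$$

**Step 1: $I_U$ is irreducible of dimension $N+\dim U-n$.**

For $p\in T$, put $m_i=m_i(p)=\sum_xx_ip_x$. The first column of the matrix defining $F_i$ has entries $1-m_i$ and $m_i$, so
$$F_i(X,p)=\sum_{x\in\Omega}p_x\,(x_i-m_i)\,X^{(i)}_x. \tag{2}$$
Thus $F_i$ is the covariance between the action and the payoff of player $i$.

Let $w_p\in\mathbb C^\Omega$ have entry $1/p_{1\cdots1}$ at $(1,\dots,1)$, entry $-1/p_{0\cdots0}$ at $(0,\dots,0)$, and zeros elsewhere. By (2), adding $t_iw_p$ to $X^{(i)}$ increases $F_i$ by $t_i(1-m_i)+t_im_i=t_i$. It does not affect $F_j$ for $j\ne i$. Hence
$$I_U\times\mathbb C^n\longrightarrow A\times U,\qquad ((X,p),t)\longmapsto\big((X^{(i)}+t_iw_p)_{i},\,p\big) \tag{3}$$
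is an isomorphism: its inverse reads off $t_i$ as the value of $F_i$ and subtracts $t_iw_p$ from the $i$th table. The claim follows.

**Step 2: a generic game has a solution on the Segre variety.**

Let $S\subseteq T$ be the $n$-dimensional variety of points
$$p_x=\prod_im_i^{x_i}(1-m_i)^{1-x_i},\qquad m_i\in\mathbb C\setminus\{0,1\}.$$
By Step 1, $I_S$ is irreducible of dimension $N$. Consider the game $X^{(i)}_x=x_i(2x_{i+1}-1)$, with indices modulo $n$. On $S$ the sum (2) factors as
$$F_i=m_i(1-m_i)(2m_{i+1}-1).$$
The fibre of $I_S\to A$ over this game is therefore the single point $m_1=\dots=m_n=\tfrac12$. By (a), the closure of the image of $I_S$ has dimension $N$, so it is all of $A$.

**Step 3: conclusion.**

Take $U=\mathcal M\cap T$. Since $S\subseteq U$, we have $I_S\subseteq I_U$, so $I_U\to A$ is dominant. By Step 1 and (b), its fibre $\mathcal V_X\cap\mathcal M\cap T$ over a generic $X$ is nonempty of pure dimension $\dim\mathcal M-n$. The same holds for its closure $\mathcal V_{X,\mathcal M}$. ∎

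## 3. Further consequences of the isomorphism

**Smoothness and the clique count.** If $U$ is smooth, then $I_U$ is smooth by (3). In characteristic zero, a morphism from a smooth variety has smooth general fibres [9, III.10.7]. So $\mathcal V_X\cap U$ is smooth for generic $X$.

By the appendix, $\mathcal M_G\cap T$ is an open subset of a torus whose dimension is the number of nonempty cliques of $G$. Hence the generic Spohn CI variety is smooth outside $\mathcal W$, and its dimension is the number of cliques with at least two vertices. For generic real $X$, its positive points form a smooth manifold of that dimension, or the empty set. This recovers [3, Corollary 10 and Theorem 12].

**Arbitrary numbers of strategies.** Let $\Omega=\prod_i\{0,\dots,d_i-1\}$, and put
$$m_{ik}=\sum_{x:\,x_i=k}p_x,\qquad b_{ik}=\sum_{x:\,x_i=k}p_xX^{(i)}_x .$$
The Spohn equations say that the vectors $(m_{ik})_k$ and $(b_{ik})_k$ are linearly dependent for each $i$. On $T$ we have $\sum_km_{ik}=1$, so they are equivalent to
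$$F_{ik}:=b_{ik}-m_{ik}\sum_lb_{il}=0 .$$
Since $\sum_kF_{ik}=0$, we keep only the $r=\sum_i(d_i-1)$ equations with $k\ge1$.

For each such pair $(i,k)$, fix a profile $y$ with $y_i=k$. Add $t/p_y$ to $X^{(i)}_y$ and subtract $t/p_{0\cdots0}$ from $X^{(i)}_{0\cdots0}$. This increases $F_{ik}$ by $t$ and leaves the other $r-1$ functions unchanged. As in Step 1, we get $I_U\times\mathbb C^r\cong A\times U$.

If $I_U\to A$ is not dominant, its general fibre is empty. Otherwise that fibre has pure codimension $r$ in $U$. This gives the dimension theorem of [4], for every irreducible model.

## 4. Proof of Theorem 2

We return to binary games and count pairs of solutions. The following criterion is familiar from proofs of Bertini's irreducibility theorem; see Jouanolou [10].

**Lemma 3.** *Let $Y\to A$ be a dominant morphism from an irreducible variety of dimension $N+e$. Suppose that $J=Y\times_AY$ has an irreducible open subset $J_0$ with $\dim(J\setminus J_0)<N+2e$. Then the fibre of $Y$ over a generic $X\in A$ is irreducible.*

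*Proof.* Let $K=\mathbb C(A)$, and denote base change by subscripts. The scheme $Y_K$ is irreducible of dimension $e$, so $J_K=Y_K\times_KY_K$ has pure dimension $2e$. Since $(J\setminus J_0)_K$ has dimension less than $2e$, the open subset $(J_0)_K$ is dense in $J_K$. It is irreducible because $J_0$ is. Thus $J_K$ is irreducible, and $\operatorname{Gal}(\overline K/K)$ permutes the components of $J_{\overline K}$ transitively.

If $C_1,\dots,C_s$ are the components of $Y_{\overline K}$, then those of $J_{\overline K}$ are the products $C_a\times C_b$. The Galois group preserves the set of products with $a=b$, so transitivity forces $s=1$.

The set of scheme-theoretic points of $A$ with geometrically irreducible fibre is constructible [11, 9.7.7]. We have shown that it contains the generic point, so it contains a dense open set. ∎

*Proof of Theorem 2.* Let $d=\dim\mathcal M$. By assumption, $d>n\ge2$. Put $U=\mathcal M\cap T$, and let $U'\subseteq U$ be the open subset on which no $m_i$ equals $0$ or $1$. It contains $S$.

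Since $I_U$ is irreducible, its proper closed subset $I_U\setminus I_{U'}$ has dimension less than $N+d-n$. Its fibre over a generic $X$ therefore has dimension less than $d-n$. By Theorem 1, $\mathcal V_X\cap U'$ is then dense in $\mathcal V_{X,\mathcal M}$. So it suffices to apply Lemma 3 with $Y=I_{U'}$ and $e=d-n$.

Here $J$ consists of the triples $(X,p,q)$ with $p,q\in\mathcal V_X\cap U'$. For $p\in U'$, let
$$\ell_i(p)=\big(p_x(x_i-m_i(p))\big)_{x\in\Omega}$$
be the coefficient vector in (2). All its entries are nonzero. Call player $i$ *bad* for $(p,q)$ if $\ell_i(q)=\lambda\ell_i(p)$ for some $\lambda$. If exactly $k$ players are bad, the fibre of $J$ over $(p,q)$ is a linear space of dimension $N-2n+k$.

If $i$ is bad, then
$$\frac{q_x}{p_x}=\lambda\,\frac{x_i-m_i(p)}{x_i-m_i(q)}$$
depends only on $x_i$. Together with $\sum_xq_x=1$, this confines $q$ to an affine line determined by $p$ and $i$. So the pairs with a bad player form a closed subset of $U'\times U'$ of dimension at most $d+1<2d$. If two different players are bad, then $q_x/p_x$ is constant, and hence $q=p$.

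We can now divide $J$ into three parts.

- **No bad player.** This open part $J_0$ is a vector bundle over a nonempty open subset of $U'\times U'$, so it is irreducible.
- **Exactly one bad player.** This part has dimension at most $(d+1)+(N-2n+1)$. That is less than $N+2(d-n)$, because $d>2$.
- **At least two bad players.** Here $p=q$, so this part has dimension $N+d-n$. That is less than $N+2(d-n)$, because $d>n$.

Lemma 3 applies. ∎

If $G$ has an edge, then $\dim\mathcal M_G>n$, so its generic Spohn CI variety is irreducible.

For a Bayesian network, take as the model the Zariski closure of the distributions
$$p_x=\prod_i\Pr(x_i\mid x_{\mathrm{pa}(i)}).$$
This model is irreducible and contains the Segre variety. The containment is strict if the network has an edge, since its endpoints can then be dependent. With this meaning of the model, Theorems 1 and 2 prove both parts of [1, Conjecture 24].

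## Appendix. The two definitions of $\mathcal M_G$ agree

This is the usual Möbius inversion proof of the Hammersley–Clifford theorem [12], written multiplicatively so that it works over $\mathbb C$.

Identify profiles with subsets of $[n]$. The formula $p_x=\prod_{y\subseteq x}\theta_y$ defines an automorphism $\theta\mapsto p$ of the torus $(\mathbb C^*)^\Omega$. For $p$ in this torus, the following are equivalent:

(i) $p$ satisfies the global Markov quadrics. That is, whenever $D$ separates $B$ from $B'$ in $G$, the matrix of marginals $\big(p_{x_B,x_{B'},x_D,+}\big)_{x_B,x_{B'}}$ has rank at most one for each $x_D$.

(ii) $\theta_y=1$ whenever $y$ is not a clique.

(iii) $p$ has the form (1).

*(i) ⇒ (ii).* Two nonadjacent vertices $i,j$ are separated by the set of all other vertices. So for $z\subseteq[n]\setminus\{i,j\}$,
$$1=\frac{p_{z\cup\{i,j\}}\,p_z}{p_{z\cup\{i\}}\,p_{z\cup\{j\}}}=\prod_{y\subseteq z}\theta_{y\cup\{i,j\}} .$$
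Induction on $|z|$ gives $\theta_{z\cup\{i,j\}}=1$.

*(ii) ⇒ (iii).* Take $\sigma_C(x_C)=\theta_C^{\prod_{i\in C}x_i}$, counting the empty set as a clique.

*(iii) ⇒ (i).* Split $[n]\setminus D$ into sets $L\supseteq B$ and $R\supseteq B'$ with no edges between them. Every clique lies in $L\cup D$ or in $R\cup D$, so $p_x=g(x_L,x_D)\,h(x_R,x_D)$. Summing over the variables outside $B\cup B'\cup D$ preserves this product form, which gives the rank condition.

Normalize $\theta_\emptyset=1$. By (ii), the projective points with nonzero coordinates that satisfy these conditions form a closed subtorus, with one coordinate for each nonempty clique. It contains the uniform distribution, so it is not contained in $\mathcal W$. Its closure is therefore $\mathcal M_G$ under either definition.
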